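# A Short Proof of Prunaru's Theorem on Toeplitz Algebras of Spherical Isometries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prunaru proved that every commuting family $\mathcal F$ of spherical isometries has a normal extension, and that compression carries the commutant of the minimal one completely isometrically onto the Toeplitz operators of $\mathcal F$. The inverse map extends to a $*$-homomorphism, which yields two short exact sequences and a commutant lifting theorem. We give a short proof of the whole result, for index sets of any cardinality. The family acts in two ways on a single Stinespring space, and it is normal on the subspace where the two actions agree. The proof uses neither the Choi–Effros identity nor Kadison's isometry theorem, and it needs no weak\* closedness argument.

*2020 Mathematics Subject Classification*: Primary 47L80, 47B35; Secondary 47B20, 46L07.

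*Key words and phrases*: spherical isometry; Toeplitz algebra; normal extension; completely positive projection; Stinespring dilation.

## 1. Introduction

Commuting bounded operators $T_j$ on a Hilbert space $\mathcal H$ form a spherical isometry when $\sum_j T_j^*T_j=1$. Their Toeplitz operators are the operators $X$ with
$$\sum_j T_j^*XT_j=X .$$
For the unilateral shift this is the Brown–Halmos equation [BH63]. For a commuting family $\mathcal F$ of spherical isometries, one imposes the equation of each member and obtains a space $\mathcal T(\mathcal F)$.

The purpose of this note is to give a simpler proof of Prunaru's structure theorem for $\mathcal F$ and $\mathcal T(\mathcal F)$ [Pr07, Theorem 2.9], which is Theorem 2.6 below. As in [Pr07], we start from a completely positive projection $\Phi$ onto $\mathcal T(\mathcal F)$. We then take its Stinespring representation $\sigma$ on the whole of $B(\mathcal H)$. Each $T_j$ acts on the dilation space in two ways:
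$$L_j\,\sigma(X)h=\sigma(T_jX)h,\qquad R_j\,\sigma(X)h=\sigma(X)T_jh .$$
Both operators extend $T_j$, and $R_j$ commutes with the range of $\sigma$. The subspace on which the two actions agree turns out to reduce every $R_j$. On that subspace $R_j$ is normal, because it equals $L_j$ and $L_j$ commutes with $R_j^*$. This gives the normal extension. Since $R_j$ commutes with the range of $\sigma$, compressing $\sigma$ gives the map from Toeplitz operators to the commutant of the extension.

The complete proof is in Section 2, followed by a comparison with earlier work. Section 3 recalls how the theorem applies to Hardy spaces.

## 2. Normal extensions and Toeplitz operators of spherical isometries

Apart from basic facts on $C^*$-algebras and weak\* compactness, we use three classical results.

**Theorem 2.1.**

(a) (Markov–Kakutani; see [Co90, V.10].) *Commuting continuous affine self-maps of a nonempty compact convex set in a Hausdorff locally convex space have a common fixed point.*

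(b) (Stinespring [St55].) *Let $\Phi\colon B(\mathcal H)\to B(\mathcal H)$ be unital and completely positive. There is a unital $*$-representation $\sigma$ of $B(\mathcal H)$ on a Hilbert space $\mathcal K\supset\mathcal H$ such that $\Phi(X)=P_{\mathcal H}\sigma(X)|_{\mathcal H}$ and the vectors $\sigma(X)h$, with $X\in B(\mathcal H)$ and $h\in\mathcal H$, span a dense subspace of $\mathcal K$.*

(c) (Fuglede [Fu50].) *An operator that commutes with a normal operator also commutes with its adjoint.*

Throughout, $J$ is the disjoint union of sets $J_\alpha$, $\alpha\in\Gamma$, with no restriction on any cardinality. Sums of operators are taken in the weak operator topology.

**Definition 2.2.** A *commuting family of spherical isometries* on $\mathcal H$ is a family $\mathcal F=\{T_j\}_{j\in J}$ of commuting bounded operators such that $\sum_{j\in J_\alpha}T_j^*T_j=1$ for every $\alpha\in\Gamma$. Put
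$$\phi_\alpha(X)=\sum_{j\in J_\alpha}T_j^*XT_j,\qquad X\in B(\mathcal H).$$
The space $\mathcal T=\mathcal T(\mathcal F)$ of *Toeplitz operators* consists of the common fixed points of the maps $\phi_\alpha$.

A *normal extension* of $\mathcal F$ is a family $\widehat{\mathcal F}=\{\widehat T_j\}_{j\in J}$ of commuting normal operators on a Hilbert space $\widehat{\mathcal H}\supset\mathcal H$ such that $\widehat T_jh=T_jh$ for $h\in\mathcal H$. It is *minimal* if no proper closed subspace of $\widehat{\mathcal H}$ contains $\mathcal H$ and reduces every $\widehat T_j$.

For a finite word $u=j_1\cdots j_n$ in the alphabet $J$, write $T_u=T_{j_1}\cdots T_{j_n}$, with $T_\emptyset=1$, and define $\widehat T_u$ likewise. The space $\mathcal T$ is closed and selfadjoint. It contains $A^*B$ whenever $A$ and $B$ commute with $\mathcal F$, and in particular it contains every $T_u^*T_v$.

We need three lemmas. The first two are standard.

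**Lemma 2.3.** *There is a unital completely positive map $\Phi\colon B(\mathcal H)\to B(\mathcal H)$ with $\Phi^2=\Phi$ and range $\mathcal T$.*

*Proof.* We have $\phi_\alpha(X)=V_\alpha^*(X\otimes 1)V_\alpha$ for the isometry $V_\alpha h=(T_jh)_{j\in J_\alpha}$. So $\phi_\alpha$ is unital, completely positive and weak\* continuous. These maps commute, since for $X\ge0$ the number $\langle\phi_\alpha\phi_\beta(X)h,h\rangle$ is the sum of the nonnegative terms $\langle XT_iT_jh,T_iT_jh\rangle$ over $(i,j)\in J_\alpha\times J_\beta$.

Consider the set of unital completely positive maps on $B(\mathcal H)$ that fix $\mathcal T$ pointwise. It contains the identity, is convex, and is compact for pointwise weak\* convergence. By Theorem 2.1(a), its self-maps $\Theta\mapsto\phi_\alpha\circ\Theta$ have a common fixed point $\Phi$. This map takes values in $\mathcal T$ and is the identity on $\mathcal T$. ∎

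**Lemma 2.4.** *Let $\widehat{\mathcal F}$ be a minimal normal extension of $\mathcal F$. Then the compression $\rho(Y)=P_{\mathcal H}Y|_{\mathcal H}$ is injective on the commutant of $\widehat{\mathcal F}$. Any two minimal normal extensions are equivalent by a unitary that is the identity on $\mathcal H$.*

*Proof.* By Theorem 2.1(c), the commutant of $\widehat{\mathcal F}$ is also the commutant of the unital $C^*$-algebra $C^*(\widehat{\mathcal F})$ it generates, and $C^*(\widehat{\mathcal F})$ is commutative. So the closed span of the vectors $\widehat T_u^*h$, $h\in\mathcal H$, is reducing and equals $\widehat{\mathcal H}$. For $Y$ in the commutant and $h,k\in\mathcal H$,
$$\langle Y\widehat T_u^*h,\widehat T_v^*k\rangle=\langle\rho(Y)T_vh,T_uk\rangle .$$
Hence $\rho(Y)$ determines $Y$. Taking $Y=1$ shows that the inner products of the vectors $\widehat T_u^*h$ depend only on $\mathcal F$. Matching these vectors in two minimal extensions gives the required unitary. ∎

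The third lemma is the main point of the proof.

**Lemma 2.5.** *Let $L_j$ and $R_j$, $j\in J$, be bounded operators on a Hilbert space $\mathcal K$ such that*
$$\sum_{j\in J_\alpha}L_j^*L_j\le1,\qquad \sum_{j\in J_\alpha}R_j^*R_j=1\qquad(\alpha\in\Gamma).$$
*Suppose that each $R_i$ commutes with all $R_j$, $L_j$ and $L_j^*$. Then*
$$\mathcal N=\{\xi\in\mathcal K: L_j\xi=R_j\xi\ \text{ for all } j\in J\}$$
*reduces each $R_i$, and $R_i|_{\mathcal N}$ is normal.*

*Proof.* The sum $C_\alpha=\sum_{j\in J_\alpha}R_j^*L_j$ is a bounded operator, being the product of a contractive row and a contractive column. If $\xi\in\mathcal N$, then $C_\alpha\xi=\sum_{j\in J_\alpha}R_j^*R_j\xi=\xi$. Conversely, if $C_\alpha\xi=\xi$, then
$$\sum_{j\in J_\alpha}\|L_j\xi-R_j\xi\|^2\le 2\|\xi\|^2-2\operatorname{Re}\langle C_\alpha\xi,\xi\rangle=0 .$$
Thus
$$\mathcal N=\bigcap_{j\in J}\ker(L_j-R_j)=\bigcap_{\alpha\in\Gamma}\ker(1-C_\alpha).$$
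Now $R_i$ commutes with every $L_j-R_j$, and $R_i^*$ commutes with every $C_\alpha$. So both leave $\mathcal N$ invariant. For $\xi\in\mathcal N$ we then have $R_i^*\xi\in\mathcal N$, and therefore
$$R_i^*R_i\xi=R_i^*L_i\xi=L_iR_i^*\xi=R_iR_i^*\xi .\qquad ∎$$

We can now prove Prunaru's theorem. Here $C^*(\mathcal F)\subset C^*(\mathcal T)$ are the unital $C^*$-algebras generated by $\mathcal F$ and by $\mathcal T$. Ideals are closed and two-sided.

**Theorem 2.6** ([Pr07, Theorem 2.9]). *Let $\mathcal F=\{T_j\}_{j\in J}$ be a commuting family of spherical isometries on $\mathcal H$, and let $\mathcal T=\mathcal T(\mathcal F)$.*

(1) *$\mathcal T$ is the range of a unital completely positive map $\Phi\colon B(\mathcal H)\to B(\mathcal H)$ with $\Phi^2=\Phi$.*

(2) *$\mathcal F$ has a normal extension which is again a commuting family of spherical isometries.*

(3) *Let $\Phi$ be any map as in (1), and let $\widehat{\mathcal F}$ be a minimal normal extension, acting on $\widehat{\mathcal H}$. Let $\mathcal M=\widehat{\mathcal F}'=C^*(\widehat{\mathcal F})'$, and put $\rho(Y)=P_{\mathcal H}Y|_{\mathcal H}$ for $Y\in\mathcal M$. There is a unital $*$-representation $\pi\colon C^*(\mathcal T)\to B(\widehat{\mathcal H})$ with the following properties.*

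(3a) *$\pi(T_j)=\widehat T_j$ for every $j\in J$.*

(3b) *$\Phi(X)=P_{\mathcal H}\pi(X)|_{\mathcal H}$ for every $X\in C^*(\mathcal T)$.*

(3c) *The range of $\pi$ is $\mathcal M$.*

(3d) *$\rho$ is a complete isometry of $\mathcal M$ onto $\mathcal T$, and $\pi\circ\rho=\mathrm{id}_{\mathcal M}$. Thus $\rho$ is a completely isometric cross section of the exact sequence*
$$0\to\ker\pi\to C^*(\mathcal T)\xrightarrow{\ \pi\ }\mathcal M\to0 .$$
*The ideal $\ker\pi$ is generated by the operators $XY-\Phi(XY)$ with $X,Y\in\mathcal T$.*

(3e) *$\Phi(C^*(\mathcal F))=C^*(\mathcal F)\cap\mathcal T$. The kernel of $\pi|_{C^*(\mathcal F)}$ is the commutator ideal $\mathcal C$ of $C^*(\mathcal F)$, and this ideal is generated by the operators $XY-YX$ with $X,Y\in C^*(\mathcal F)\cap\mathcal T$. The sequence*
$$0\to\mathcal C\to C^*(\mathcal F)\xrightarrow{\ \pi\ }C^*(\widehat{\mathcal F})\to0$$
*is exact, and $\rho|_{C^*(\widehat{\mathcal F})}$ is a completely isometric cross section of it.*

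(3f) *An operator $X\in B(\mathcal H)$ commutes with $\mathcal F$ if and only if $X\in\mathcal T$ and $X^*X\in\mathcal T$. Such an $X$ has exactly one extension $\widehat X\in\mathcal M$, and $\|\widehat X\|=\|X\|$.*

*Proof.* Assertion (1) is Lemma 2.3. Fix any such $\Phi$, and take $\sigma$ and $\mathcal K$ from Theorem 2.1(b). We first note that
$$X,\ X^*X\in\mathcal T\quad\Longrightarrow\quad\sigma(X)h=Xh\ \text{ for all } h\in\mathcal H. \tag{$*$}$$
Indeed, $\|\sigma(X)h\|^2=\langle\Phi(X^*X)h,h\rangle=\|Xh\|^2$, so $\sigma(X)h$ has the same norm as its projection $\Phi(X)h=Xh$ onto $\mathcal H$.

*The normal extension.* Let $\xi=\sum_p\sigma(X_p)h_p$ be a finite sum with $X_p\in B(\mathcal H)$ and $h_p\in\mathcal H$. Since $\phi_\alpha\circ\Phi=\Phi$,
$$\sum_{j\in J_\alpha}\Big\|\sum_p\sigma(X_p)T_jh_p\Big\|^2=\sum_{p,q}\big\langle\phi_\alpha(\Phi(X_q^*X_p))h_p,h_q\big\rangle=\|\xi\|^2 .$$
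Hence
$$R_j\,\sigma(X)h=\sigma(X)T_jh$$
defines contractions $R_j$ on $\mathcal K$, and each column $(R_j)_{j\in J_\alpha}$ is an isometry. By their definition, the $R_j$ extend the $T_j$, commute with one another, and commute with $\sigma(B(\mathcal H))$.

Put $L_j=\sigma(T_j)$. Applying $\sigma$ to finite partial sums gives $\sum_{j\in J_\alpha}L_j^*L_j\le1$. So Lemma 2.5 applies, and $\mathcal H\subset\mathcal N$ by $(*)$. Let $\widehat{\mathcal H}$ be the smallest closed subspace of $\mathcal K$ that contains $\mathcal H$ and reduces every $R_j$. Then $\widehat{\mathcal H}\subset\mathcal N$, so the operators
$$\widehat T_j:=R_j|_{\widehat{\mathcal H}}=\sigma(T_j)|_{\widehat{\mathcal H}}$$
are normal. This proves (2). The extension is minimal by construction, and by Lemma 2.4 it suffices to prove (3) for it.

*The representation.* Define a unital completely positive map on $B(\mathcal H)$ by
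$$\Psi(X)=P_{\widehat{\mathcal H}}\,\sigma(X)|_{\widehat{\mathcal H}} .$$
It takes values in $\mathcal M$, because $P_{\widehat{\mathcal H}}$ and $\sigma(X)$ commute with every $R_j$. Clearly $\rho\circ\Psi=\Phi$. Also $\rho(\mathcal M)\subset\mathcal T$, because for $Y\in\mathcal M$ and $h,k\in\mathcal H$,
$$\sum_{j\in J_\alpha}\langle YT_jh,T_jk\rangle=\sum_{j\in J_\alpha}\langle \widehat T_jYh,\widehat T_jk\rangle=\langle Yh,k\rangle .$$
Hence $\rho\circ\Psi\circ\rho=\Phi\circ\rho=\rho$. Since $\rho$ is injective, $\Psi\circ\rho=\mathrm{id}_{\mathcal M}$. So $\rho\colon\mathcal M\to\mathcal T$ and $\Psi|_{\mathcal T}$ are mutually inverse complete contractions, and both are complete isometries.

Let $U\in\mathcal M$ be unitary. The contraction $\sigma(\rho(U))$ has the isometric compression $\Psi(\rho(U))=U$ to $\widehat{\mathcal H}$, so it maps $\widehat{\mathcal H}$ into itself. The unitaries span $\mathcal M$, so $\widehat{\mathcal H}$ is invariant under the selfadjoint set $\sigma(\mathcal T)$. Therefore
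$$\pi(X):=\sigma(X)|_{\widehat{\mathcal H}}=\Psi(X),\qquad X\in C^*(\mathcal T),$$
is a unital $*$-representation. This proves (3a), (3b), (3c), and all of (3d) except its last sentence.

*The kernels.* Suppose that $\mathcal A\subset C^*(\mathcal T)$ is a $C^*$-subalgebra, and that $\mathcal I$ is an ideal of $\mathcal A$ such that $\pi(\mathcal I)=0$ and $(\mathcal A\cap\mathcal T)+\mathcal I$ is dense in $\mathcal A$. The map $\Phi$ fixes $\mathcal T$, and it kills $\mathcal I$ by (3b). So $A-\Phi(A)\in\mathcal I$ for $A$ in a dense subset of $\mathcal A$, and hence for all $A\in\mathcal A$. It follows that
$$\Phi(\mathcal A)=\mathcal A\cap\mathcal T\qquad\text{and}\qquad\mathcal A\cap\ker\pi=\mathcal I. \tag{$**$}$$

For (3d), take $\mathcal A=C^*(\mathcal T)$, and let $\mathcal I$ be generated by the operators $XY-\Phi(XY)$ with $X,Y\in\mathcal T$. These are killed by $\Phi=\rho\circ\pi$, and hence by $\pi$. The space $\mathcal T+\mathcal I$ is closed under multiplication, so it is dense in $\mathcal A$. Now $(**)$ gives $\ker\pi=\mathcal I$.

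For (3e), take $\mathcal A=C^*(\mathcal F)$, and let $\mathcal I$ be generated by the commutators of elements of $\mathcal A\cap\mathcal T$. That space contains all $T_j$ and $T_j^*$, so $\mathcal A/\mathcal I$ is commutative and $\mathcal I=\mathcal C$. Since $\pi(\mathcal A)=C^*(\widehat{\mathcal F})$ is commutative, $\pi(\mathcal I)=0$. Every product of operators $T_j$ and $T_j^*$ is congruent modulo $\mathcal I$ to some $T_u^*T_v\in\mathcal A\cap\mathcal T$. So $(**)$ applies again. It also gives $\rho(C^*(\widehat{\mathcal F}))=\Phi(\mathcal A)\subset\mathcal A$, and (3e) follows.

*The commutant.* If $X$ commutes with $\mathcal F$, then $X,X^*X\in\mathcal T$. Conversely, if $X,X^*X\in\mathcal T$, then $\widehat X=\pi(X)\in\mathcal M$ extends $X$ by $(*)$. Restricting $\widehat X\widehat T_j=\widehat T_j\widehat X$ to $\mathcal H$ shows that $X$ commutes with $\mathcal F$. Every extension of $X$ in $\mathcal M$ is sent to $X$ by the isometry $\rho$. This gives uniqueness and the equality of norms, and proves (3f). ∎

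We now compare this argument with earlier work. The theorem, and the idea of dilating a projection onto $\mathcal T$, are Prunaru's. In [Pr07] the restriction of $\Phi$ to $C^*(\mathcal T)$ is dilated, and the extension is defined as the image of $\mathcal F$ under the resulting representation. Four further steps are then needed.

1. The identity $\Phi(\Phi(X)Y)=\Phi(\Phi(X)\Phi(Y))$ of Choi and Effros [CE77] identifies the kernel of the representation.
2. Its range is shown to be weak\* closed, and compression to be a weak\* homeomorphism, so that the Toeplitz equations pass to the dilation.
3. A lemma on the centre of a von Neumann algebra gives normality.
4. A second compression and Kadison's theorem on isometries [Ka51] give minimality and (3c).

The Choi–Effros route is also taken, in related settings, in [BDS17] and [BDS19, Section 4]. None of these four steps occurs above. The $R_j$ satisfy the spherical identities and commute with the range of $\sigma$ from the outset. Normality comes from Lemma 2.5, and minimality holds by the definition of $\widehat{\mathcal H}$. The representation $\sigma$ need not be weak\* continuous, because Lemma 2.5 requires only an inequality for the $L_j$.

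Parts of the theorem have other proofs in special cases. Itô [It58] extended commuting isometries to commuting unitaries. For one finite spherical isometry, subnormality and commutant lifting are due to Athavale [At90]. Attele and Lubin [AL96] gave a geometric proof, and Richter and Sundberg [RS10] obtained the normal extension through extremal tuples. Eschmeier and Everard [EE15] constructed Toeplitz projections directly for regular $A$-isometries, which are subnormal by definition.

Several ingredients of our proof are borrowed. Lemma 2.3 is a fixed-point version of the averaging in [Pr07, Lemma 2.7], which for the shift goes back to Arveson [Ar75]. The formula for $R_j$ is the one in Arveson's commutant lifting theorem [Ar69, Theorem 1.3.1], with the Toeplitz equations replacing his commutation hypothesis. The argument with unitaries is a familiar form of the multiplicative domain principle; see [Ch74] and [Pi96]. Sums of squares like the one in Lemma 2.5 are common in the study of fixed points of completely positive maps; see for instance [DP20, Section 2]. The injectivity in Lemma 2.4, the norm comparison in $(*)$, and the algebra behind the two kernel descriptions are essentially as in [Pr07]. What we have not seen elsewhere is the use of the two actions $L_j$ and $R_j$, through Lemma 2.5, to obtain the normal extension and the map onto its commutant together.

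## 3. Toeplitz operators on Hardy spaces

To show what the objects above are in the motivating case, we recall part of [Pr07, Theorem 3.1]. Both the statement and its deduction are Prunaru's.

Let $Z$ be a compact Hausdorff space, $A\subset C(Z)$ a closed unital subalgebra, and $m$ a regular Borel probability measure on $Z$. Let $H^2(m)$ be the closure of $A$ in $L^2(m)$. For $f\in L^\infty(m)$, let $M_f$ be multiplication by $f$ on $L^2(m)$, and let $T_f$ be its compression to $H^2(m)$.

**Corollary 3.1.** *Suppose that functions $f_j\in A$, $j\in J$, separate the points of $Z$, that each $J_\alpha$ is finite, and that $\sum_{j\in J_\alpha}|f_j|^2=1$ on $Z$ for every $\alpha$.*

(1) *An operator $X$ on $H^2(m)$ equals $T_f$ for some $f\in L^\infty(m)$ if and only if $\sum_{j\in J_\alpha}T_{f_j}^*XT_{f_j}=X$ for every $\alpha$.*

(2) *The map $T_f\mapsto f$ extends to a $*$-homomorphism of $C^*(T_f:f\in L^\infty(m))$ onto $L^\infty(m)$. Its kernel is the ideal generated by the operators $T_fT_g-T_{fg}$.*

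(3) *This homomorphism maps $C^*(T_f:f\in C(Z))$ onto $C(\operatorname{supp}m)$, and its kernel there is the commutator ideal.*

*Proof.* The operators $T_{f_j}$ form a commuting family $\mathcal F$ of spherical isometries. By the Stone–Weierstrass theorem, the $f_j$ generate $C(Z)$ as a unital $C^*$-algebra. Hence $\widehat{\mathcal F}=\{M_{f_j}\}$ is a minimal normal extension, with
$$C^*(\widehat{\mathcal F})=\{M_f:f\in C(Z)\}\cong C(\operatorname{supp}m),\qquad \mathcal M=\{M_f:f\in L^\infty(m)\}.$$
We have $\rho(M_f)=T_f$, and $\Phi(T_fT_g)=\rho(M_fM_g)=T_{fg}$ by (3b) and (3d). Since $\rho$ maps $C^*(\widehat{\mathcal F})$ into $C^*(\mathcal F)$, the algebra in (3) is $C^*(\mathcal F)$. The assertions now follow from (3d) and (3e). ∎

**Example 3.2.** Take $Z$ to be the unit sphere of $\mathbb C^n$, $A$ the ball algebra, $m$ the normalized surface measure, and $f_1,\dots,f_n$ the coordinate functions. Then $\pi$ is the usual symbol map. For $n=1$, part (1) is the theorem of Brown and Halmos.
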